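\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\textit{\textbf{\boldmath #1}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\dep}{depth}

\title{Edge Orientation in Forests with\\ Almost Constant Worst-Case Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the incremental edge-orientation problem, the edges of a forest arrive one
at a time and must be kept oriented with small out-degree. Bender, Kopelowitz,
Kuszmaul, Porat, and Stein achieved out-degree $3$ with $O(\log\log n)$ flips
per insertion, with high probability. We give a deterministic algorithm with
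out-degree $2$ that flips at most $F(n)=2^{2^{2^{O(\log^* n)}}}$ edges in every
insertion and takes worst-case time $O(F(n)\log n)$. The function $F$ grows
more slowly than every fixed iterate of the logarithm. It cannot be replaced by
a constant: we show that any constant out-degree requires
$\Omega(2^{\log^* n})$ flips in the worst case, even with randomization.

The flip bound also holds when edges can be deleted. More generally, for every
fixed $\alpha$, it holds with out-degree $3\alpha-1$ in fully dynamic graphs of
pseudo-arboricity at most $\alpha$.
\end{abstract}

\section{Introduction}

An orientation of low out-degree lets each vertex of a sparse graph be
responsible for only a few edges. Such orientations underlie dynamic algorithms
for adjacency queries, matchings, and hashing \cite{BF99,KKPS14,BKKPS21}. Each
time an edge is \defn{flipped}, the application must hand it from one endpoint
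to the other, so one would like every update to cause few flips.

The basic case is that of an incremental forest. Edges arrive online on $n$
vertices, never forming a cycle, and the out-degree must be $O(1)$ after each
arrival. The best previous guarantee is that of the Dancing-Walk Algorithm of
Bender, Kopelowitz, Kuszmaul, Porat, and Stein \cite{BKKPS21}. On any fixed
sequence, with high probability, it has out-degree $3$ and spends
$O(\log\log n)$ flips and $O(\log n\log\log n)$ time on each insertion.

\paragraph{A warmup: orienting by snapshots.}
At each time $t$, root every tree and direct its edges toward the root. Call
this orientation the \defn{snapshot} at time $t$. If all edges follow the
newest snapshot, then the out-degree is $1$, but an insertion can flip
$\Omega(n)$ edges. If each edge forever follows the snapshot taken at its
arrival, then there are no flips, but the out-degree is unbounded. In general,
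a vertex whose edges follow $c$ different snapshots has out-degree at most $c$.
So we ask: \emph{can neighboring edges keep agreeing on a snapshot, when only a
few edges may change their choice in each step?}

\paragraph{Our results.}
We give a deterministic algorithm for incremental forests with the following
guarantees, where
\[
 F(n)=2^{2^{2^{O(\log^* n)}}}:
\]
\begin{itemize}
\item every vertex has out-degree at most $2$ after every insertion;
\item every insertion flips at most $F(n)$ edges;
\item every insertion takes time $O(F(n)\log n)$.
\end{itemize}
For each fixed $k$ we have $F(n)=o(\log^{(k)}n)$, where $\log^{(k)}$ is the
$k$-fold logarithm. Thus all three worst-case bounds of \cite{BKKPS21} improve.
The flip bound extends to fully dynamic forests, and to fully dynamic graphs of
any constant pseudo-arboricity $\alpha$ with out-degree $3\alpha-1$
(Theorem~\ref{thm:main}).

Out-degree $1$ is impossible, since joining two long paths at the ends far from
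their sinks forces $\Omega(n)$ flips. A constant number of flips is impossible
too. For every constant out-degree, incremental forests require
$\Omega(2^{\log^* n})$ worst-case flips, even if the guarantee need only hold
with high probability (Theorem~\ref{thm:lower}). The optimal number of flips
therefore lies between a single and a triple exponential in $\log^* n$. We do
not close this remaining gap.

The improvement is asymptotic, and the constants are far too large for
practice. The algorithm of \cite{BKKPS21} can also be made to run in constant
amortized time. We recover a constant amortized number of flips at out-degree
$3$ (Corollary~\ref{cor:amortized}), but not constant amortized time.

\paragraph{Related work on edge orientations.}
For fully dynamic graphs of constant arboricity, Brodal and Fagerberg
\cite{BF99} obtained constant out-degree with $O(\log n)$ amortized flips.
Hiken and Wein \cite{HW26} reduced this to $O(\log\log n)$; see also
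\cite{D26}. Domingues, Erman, Nguyen, and Solomon \cite{DENS26} then obtained
$O_k(\log^{(k+1)}n)$ flips with out-degree $2^{2^{O(k)}}$. Their bound holds in
every update for an offline algorithm, and in the amortized sense for an online
one. Their online worst-case results, like the earlier ones in
\cite{KKPS14,BB17}, have out-degree growing with $n$. Our algorithm is online
and worst-case, and its out-degree depends on neither $n$ nor $k$.

Dhulipala and Gowda \cite{DG26} proved that fully dynamic forests need
$\Omega(2^{\log^* n})$ amortized flips, even offline. Incremental forests need
no flips offline. Our lower bound is a reduction showing that their result
nonetheless carries over to the online worst case.

\subsection{An Application to Cuckoo Hashing}

Suppose each record $x$ may be stored in either of two distinct bins
$h_1(x),h_2(x)$. Records are then edges between bins, and a placement is an
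orientation. Theorem~\ref{thm:main} with $\alpha=1$ gives the following, for
arbitrary hash functions. As long as the current records could be placed in $n$
bins of size $1$, they can be maintained deterministically in $n$ bins of size
$2$, with at most $F(n)$ records moved per insertion or deletion. The
static-to-dynamic transformation of \cite{BKKPS21} uses bins of size $8$ and
$O(\log\log n)$ moves with high probability. It also bounds time and auxiliary
space, whereas our statement concerns only moves.

\subsection{Outline}

Section~\ref{sec:overview} explains the ideas, and the appendices contain the
proofs. Appendix~\ref{sec:claims} obtains a slowly growing out-degree, in the
more general setting of hypergraphs. Appendix~\ref{sec:constant} makes the
out-degree constant. Appendix~\ref{sec:time} treats running time and amortized
flips, and Appendix~\ref{sec:lower} proves the lower bound.
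Appendix~\ref{sec:landmarks} proves a lemma used in the first two appendices.

\section{Technical Overview}\label{sec:overview}

We describe the case of forests.

\paragraph{Agreeing on a snapshot.}
Suppose two vertices each hold a list of $2^{O(\log^* n)}$ times, and the lists
interleave. Each vertex can compute from its own list a few times, called
\defn{landmarks}, so that the two have a landmark in common. They can even
compute nearly equal probability distributions on their landmarks. The
construction adapts the recursion of Beimel, Nissim, and Stemmer \cite{BNS14}
for differentially private quasi-concave optimization. (The lower bound of
\cite{DG26} originated in a lower bound for the same privacy problem
\cite{CLNSS23}.)

This already handles forests of small degree. Let the $r$-th time on the list
of $v$ be the last time that an edge was inserted within distance $r$ of $v$.
Adjacent vertices have interleaving lists, and an insertion changes few lists.
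Averaging the snapshots over the landmark distributions gives a fractional
orientation of out-degree close to $1$, which rounds to out-degree $2$.

\paragraph{The challenge: vertices of high degree.}
A vertex of high degree cannot tell all its neighbors about a nearby insertion.
Instead, each vertex \defn{claims} its out-edges in the few snapshots
determined by its list. When the vertex is woken at level $r$, it wakes the
other endpoints of those edges at level $r+1$. The difficulty is that an edge
can pass back and forth at ever higher levels until neither endpoint claims it.
Landmarks do not prevent this, because other activity may overwrite the lists
between two passes.

\paragraph{Recalling the past.}
We therefore let each vertex keep its whole history. Whenever it is woken, it
\defn{recalls} a few short lists of old times, and it also sends wake-ups along
its out-edges at their landmarks. The schedule is an online relative of the
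tuples that stab interval chains in \cite{AKNSS08}.

If an edge is passed often enough, a Ramsey-type argument finds interleaving
lists at its two endpoints, each either recalled or still current. In the
snapshot at a common landmark, the edge points out of one endpoint. That
endpoint either goes on claiming the edge or sends a wake-up along it at a low
level. Hence every edge is always claimed.

\paragraph{Reaching out-degree two.}
The claims give an orientation of small but nonconstant out-degree. We apply
the same algorithm to pairs of edges with a common tail, asking one of the two
heads to accept its edge. This resembles fraternal augmentation
\cite{NO08,DT13}. The accepted edges form a graph of small degree, which we
already know how to orient, and each vertex has at most one other out-edge.
This gives out-degree $3$. One more application ensures that no accepted edge
joins two vertices having such an extra out-edge, and a biased rounding then
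gives out-degree $2$.

\appendix

\section{An Algorithm with Deterministic Worst-Case Guarantees}
\label{sec:claims}

This section works with a dynamic hypergraph that starts empty. Each edge has
between $1$ and $q$ vertices, its \defn{members}, where $q$ is a constant.
Parallel edges are allowed. Each step $t=1,2,\ldots$ deletes and inserts any
number of edges, and an inserted edge always counts as a new edge. An edge is
\defn{present} at time $t$ if it exists after step $t$. We make two assumptions.
\begin{itemize}
\item No edge is present at more than $N$ times, where $N\ge2$ is known.
\item Step $t$ supplies a \defn{snapshot} of capacity $a\ge1$. It gives each
vertex $v$ a set $P_t(v)$ of at most $a$ present edges containing $v$, and every
present edge lies in at least one of these sets. If $e\in P_t(v)$, we say that
$v$ \defn{owns} $e$ at time $t$.
\end{itemize}
Snapshots at different times may be unrelated. Logarithms are binary, intervals
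consist of integers, and throughout the paper
\[
 s=\log^* N,\qquad g=8^{s+1}.
\]

\paragraph{Landmarks.}
A \defn{sample} is a finite nonempty multiset $Y$ of integers. Its \defn{width}
is $\max Y-\min Y$. Write $Y[J]$ for the number of its elements in an interval
$J$, and similarly $Y[\le x]$ and $Y[\ge x]$. For samples of equal size, let
\[
 \dist(Y,Z)=\max_x\bigl|Y[\le x]-Z[\le x]\bigr|.
\]
The next lemma is proved in Appendix~\ref{sec:landmarks}.

\begin{lemma}\label{lem:landmarks}
To each sample $Y$ of size $k$ and width at most $N$ one can assign a set
$L(Y)\subseteq[\min Y,\max Y]$ of at most $3(2k)^s$ \defn{landmarks}, so that
the following hold for such samples.
\begin{enumerate}
\item[(a)] Samples of size $g$ at pairwise distance at most $1$ have a common
landmark.
\item[(b)] For each fixed $\eps\in(0,1)$ there are a size $k=O(8^s)$ and
probability distributions $\mu_Y$ on $L(Y)$ such that
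$\sum_x\min\{\mu_Y(x),\mu_Z(x)\}>1-\eps$ whenever $Y,Z$ have size $k$ and
$\dist(Y,Z)\le1$.
\end{enumerate}
\end{lemma}

A sample of width greater than $N$ has no landmarks.

\paragraph{The recall schedule.}
Define powers of two
\[
 \beta_0=2^g,\qquad \beta_{i+1}=2^{\beta_i/g},\qquad K_i=\beta_i^{\,g},
\]
so that $K_{i+1}=2^{\beta_i}$. The numbers $y_i=\beta_i/g^2$ satisfy $y_0\ge1$
and $y_{i+1}=2^{gy_i}/g^2\ge2^{y_i}$. Hence $K_s>N$.

A \defn{history} is a growing list of times $t_1<t_2<\cdots$. Its
\defn{$i$-marks} are $t_{K_i},t_{2K_i},\ldots$, numbered $1,2,\ldots$. When
$t_\ell$ is appended, we do the following for each $0\le i<s$. Write
$\ell=cK_i+\rho$ with $0\le\rho<K_i$, and let $d_1,\ldots,d_g$ be the digits of
$\rho$ in base $\beta_i$. Put $c_g=c$ and $c_p=c_{p+1}-2^{d_p}$ for
$p=g-1,\ldots,1$. If $c_1\ge1$, the history \defn{recalls} the sample
consisting of the $i$-marks numbered $c_1,\ldots,c_g$. Each append thus recalls
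at most $s$ samples.

\paragraph{The Recall Algorithm.}
The algorithm has levels $0,\ldots,R$, where $R$ is chosen below. Each vertex
$v$ keeps a history $A_r(v)$ for every level $r$, initially empty. Let
$\tau_r(v)$ be its last element, if there is one. The \defn{state} of $v$ is
the set of the values $\tau_r(v)$. At the end of a step, $v$ \defn{claims}
every present edge in $P_x(v)$, for every $x$ that belongs to its state or is a
landmark of a $g$-element subset of its state.

In step $t$, let $W_0$ be the set of members of the newly inserted edges. For
$r=0,\ldots,R$ in turn, append $t$ to $A_r(v)$ for every $v\in W_r$. If $r<R$,
each such $v$ then \defn{calls}
\begin{enumerate}
\item every present edge that it claimed at the end of step $t-1$, and
\item every present edge in $P_x(v)$, for every landmark $x$ of a sample that
$A_r(v)$ has just recalled.
\end{enumerate}
The set $W_{r+1}$ consists of $W_r$ and all members of the called edges. In
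particular, $A_0(v)\subseteq\cdots\subseteq A_R(v)$.

\paragraph{Analyzing the Recall Algorithm.}
The guarantee is as follows.

\begin{theorem}\label{thm:claims}
For fixed $q$ there are $R,B\le2^{2^{O(s)}}$ with the following properties.
After every step, each present edge is claimed by a member, and each vertex
claims at most $aB$ edges. A step that inserts $u$ edges has
$|W_R|\le qu(1+qaB)^R$. The claims of vertices outside $W_R$ change only by the
removal of deleted edges.
\end{theorem}

The main point is that every edge is claimed. Suppose, for a contradiction,
that an edge $e$ is present but unclaimed at the end of step $t^*$. We consider
the execution only up to that step. Let $\sigma_r$ be the last step in which
all members of $e$ were in $W_r$. The step that inserted $e$ is such a step.
Hence $\sigma_r$ exists, $e$ is present throughout $[\sigma_0,t^*]$, and this
interval contains at most $N$ times.

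\begin{itemize}
\item \textbf{The Persistence Property:} Let $j<R$ and $t\in[\sigma_0,t^*]$.
Suppose that $e\in P_x(v)$, and that at the end of step $t$ the time $x$ is one
of $\tau_0(v),\ldots,\tau_j(v)$ or a landmark of a $g$-element subset of them.
Then $\sigma_{j+1}>t$.
\end{itemize}
Indeed, these values change only in steps with $v\in W_j$, so $v$ claims $e$
until the next such step. That step occurs by time $t^*$, because $e$ is then
unclaimed. In it $v$ calls $e$, which puts all members of $e$ in $W_{j+1}$.

Applying the property with $j=r$ and $t=x=\sigma_r$ to an owner of $e$ at time
$\sigma_r$ gives
\[
 \sigma_0<\sigma_1<\cdots<\sigma_R.
\]
A \defn{block} is an interval $I=(\sigma_r,\sigma_{r'}]$ with $r'\ge r+2$. For
a member $v$, let $\lev_v(I)$ be the least $j$ such that $A_j(v)$ meets $I$.
Since $\sigma_{r+1}\in A_{r+1}(v)$, we have $\lev_v(I)\le r+1$. Therefore
\begin{equation}\label{eq:level}
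 \lev_v(I)<R \qquad\text{and}\qquad \sigma_{\lev_v(I)+1}\le\max I.
\end{equation}

A \defn{chain} is a sequence of blocks, each starting just after the previous
one ends. A \defn{coarsening} of a chain is obtained by dropping blocks from
its two ends and merging adjacent blocks. A member $v$ is \defn{rising} on a
chain if $\lev_v$ strictly increases along it. It is \defn{regular} on the
chain if there are $j<R$ and $i<s$ such that
\begin{itemize}
\item $\sigma_{j+1}$ is earlier than every time in the chain;
\item every block contains an $i$-mark of $A_j(v)$;
\item the chain contains fewer than $2^{\beta_i}$ of these marks; and
\item there is another such mark after the chain.
\end{itemize}
For a regular member we fix such $j$ and $i$, and speak simply of its
\defn{marks}. Regularity is preserved by coarsening, with the same $j$ and $i$.

\begin{proposition}\label{prop:chain}
For a suitable $R\le2^{2^{O(s)}}$, depending only on $s$ and $q$, there is a
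chain $I_1,\ldots,I_g$ on which every member of $e$ is either rising, or
regular with its numbers of marks in $I_1,\ldots,I_g$ forming a monotone
sequence.
\end{proposition}

We first prove two lemmas. One shows what monotone mark counts are good for,
and the other shows how to make a member regular.

\begin{lemma}\label{lem:recall}
Suppose $v$ is regular on $I_1,\ldots,I_g$, with parameters $j,i$ and monotone
mark counts. Then, at some time in $[\min I_g,t^*]$, the history $A_j(v)$
recalls a sample with one element in each block.
\end{lemma}

\begin{proof}
Let $n_p$ be the number of marks in $I_p$, and suppose first that
$n_1\le\cdots\le n_g$. Fix any mark in $I_p$. The marks in $I_{p+1}$ have
numbers exceeding its number by $d,\ldots,d+n_{p+1}-1$, for some
$1\le d\le n_p\le n_{p+1}$. This range contains $[d,2d-1]$, and hence a power
of two. Starting in $I_1$, we can therefore choose one mark per block, with
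numbers $c_1<\cdots<c_g$ whose consecutive differences are powers of two. If
the counts are nonincreasing, we do the same backward from $I_g$.

The chain has fewer than $2^{\beta_i}$ marks, so all the exponents are less
than $\beta_i$. They are thus the digits $d_1,\ldots,d_{g-1}$ of some
$\rho<K_i$. The chosen marks are recalled when element number $c_gK_i+\rho$ is
appended. This happens no earlier than mark $c_g$ and before mark $c_g+1$,
which exists by regularity.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $j<R$ and $m\ge1$. Suppose a chain of $K_0(m+1)^s$ blocks lies after
$\sigma_{j+1}$, and every block meets $A_j(v)$. Then $v$ is regular on a
coarsening with $m$ blocks.
\end{lemma}

\begin{proof}
First merge the blocks $K_0$ at a time. At stage $i=0,1,\ldots$ we have
$(m+1)^{s-i}$ blocks, each with at least $K_i$ elements of $A_j(v)$. Partition
them into groups of $m+1$ consecutive blocks. If every group has at least
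$K_{i+1}$ elements, merge each group and go to the next stage.

We cannot reach stage $s$, since $K_s>N$. So at some stage $i<s$ a group has
fewer than $K_{i+1}=2^{\beta_i}$ elements. Each of its blocks contains $K_i$
consecutive elements of the history, and hence an $i$-mark. Its first $m$
blocks form the required coarsening, and its last block supplies the later
mark.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Call a regular member \defn{growing} if each block has at least as many of its
marks as all earlier blocks of the chain together. This too is preserved by
coarsening. We consider chains in which every member is assigned a type. Type
$0$ requires nothing, type $1$ requires that the member be regular, and type
$2$ requires that it be growing. The \defn{deficit} is the sum of
$2-\text{type}$ over the members. Define $f(0)=g$ and, for $z\ge1$,
\[
 f(z)=M^g,\qquad\text{where}\quad
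 m=f(z-1),\quad m'=K_0(m+1)^s,\quad M=qm'+1.
\]
We show by induction on $z$ that a chain with $f(z)$ blocks and deficit at most
$z$ has a coarsening as in the proposition. For $z=0$ all members are growing,
and the chain itself will do.

For $z\ge1$ we attempt $g$ rounds. Each round has a current segment, initially
the whole chain. Divide the segment into $M$ parts $Q_1,\ldots,Q_M$ with
equally many blocks, and put $Q_{<p}=Q_1\cup\cdots\cup Q_{p-1}$. An index
$p\ge2$ is \defn{good} for $v$ if
\begin{itemize}
\item $v$ has type $0$ and $\lev_v(Q_p)>\lev_v(Q_{<p})$; or
\item $v$ has type $1$ and has no more marks in $Q_p$ than in $Q_{<p}$; or
\item $v$ has type $2$.
\end{itemize}
If in round $\ell$ some $p$ is good for every member, set $I_\ell=Q_{<p}$ and
make $Q_p$ the current segment.

Suppose all rounds succeed. Then $I_{\ell+1}$ is an initial piece of the part
$Q_p$ that follows $I_\ell$, so $I_1,\ldots,I_g$ is a coarsening. On it, members
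of type $0$ are rising, members of type $1$ have nonincreasing mark counts, and
members of type $2$ have nondecreasing mark counts, as required.

Suppose instead that a round fails. Each of its $qm'$ indices is bad for some
member, so one member $v$ has $m'$ bad indices $p_1<\cdots<p_{m'}$. Put $p_0=1$
and consider the coarsening with blocks
\[
 Q_{p_{\ell-1}+1}\cup\cdots\cup Q_{p_\ell},\qquad \ell=1,\ldots,m'.
\]
If $v$ has type $1$, then it is growing on this chain. We keep the first $m$
blocks and give $v$ type $2$. If $v$ has type $0$, let $j=\lev_v(Q_1)$. Since
$\lev_v(Q_{p_\ell})\le\lev_v(Q_{<p_\ell})\le j$, every block of the new chain
meets $A_j(v)$. By \eqref{eq:level}, $j<R$ and $\sigma_{j+1}\le\max Q_1$, so the
new chain lies after $\sigma_{j+1}$. Lemma~\ref{lem:scale} gives a coarsening
with $m$ blocks on which $v$ can be given type $1$. In both cases the other
members keep their types and the deficit drops. The induction hypothesis
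applies.

Finally, take $R=2f(2q)$. The blocks $(\sigma_{2p-2},\sigma_{2p}]$ form a chain
of length $f(2q)$, and giving all members type $0$ makes the deficit at most
$2q$. Since $\log f(z)=O\bigl(g^3+gs\log f(z-1)\bigr)$ and $q$ is fixed, we have
$\log R=g^{O(1)}=2^{O(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:claims}]
Take the chain of Proposition~\ref{prop:chain}. For each member $v$ we choose a
sample $Y_v$ with one element in each block. If $v$ is rising, put
$j_p=\lev_v(I_p)$, and let $Y_v$ consist of
$\tau_{j_1}(v),\ldots,\tau_{j_g}(v)$ as they stand at the end of step
$\max I_g$. The history $A_{j_p}(v)$ meets $I_p$ and no later block, so indeed
$\tau_{j_p}(v)\in I_p$. If $v$ is not rising, let $Y_v$ be the sample given by
Lemma~\ref{lem:recall}.

These samples have width at most $N$ and pairwise distance at most $1$. By
Lemma~\ref{lem:landmarks}(a) they have a common landmark $x$. It lies within
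the chain, so $e$ is present at time $x$ and $e\in P_x(v)$ for some member $v$.

If $v$ is rising, the Persistence Property gives $\sigma_{j_g+1}>\max I_g$,
contradicting \eqref{eq:level}. Otherwise $v$ is regular, with some level $j$.
When $A_j(v)$ recalls $Y_v$, the vertex $v$ calls $e$. Hence
$\sigma_{j+1}\ge\min I_g$, contradicting regularity. So every present edge is
claimed.

For the remaining assertions, let
\[
 B=(R+1)+\bigl((R+1)^g+s\bigr)\cdot3(2g)^s\le2^{2^{O(s)}}.
\]
A vertex uses at most $B$ snapshots for its claims and for its calls at any one
level. It therefore claims at most $aB$ edges, and
$|W_{r+1}|\le(1+qaB)|W_r|$. Also $|W_0|\le qu$. A vertex outside $W_R$ keeps its
state, and so keeps exactly those of its claimed edges that remain present.
\end{proof}

\section{Achieving Constant Out-Degree}\label{sec:constant}

We now return to graphs, which may have parallel edges but no loops. A graph
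has \defn{pseudo-arboricity} at most $\alpha$ if it has an orientation with
out-degree at most $\alpha$. Forests satisfy this with $\alpha=1$.

\begin{theorem}\label{thm:main}
Fix an integer $\alpha\ge1$. Consider an initially empty graph on $n$ vertices,
undergoing any number of edge insertions and deletions, whose pseudo-arboricity
is always at most $\alpha$. There is a deterministic online algorithm that
maintains out-degree at most $3\alpha-1$ and flips at most
$2^{2^{2^{O(\log^* n)}}}$ edges in every update.
\end{theorem}

Each update is one step. In each step we also treat the oldest edge as deleted
and inserted anew, which costs at most one extra flip. The graph has at most
$\alpha n$ edges, so no edge is now present at more than $N=\alpha n+1$ times.
For the snapshot at time $t$, compute any orientation of the current graph with
out-degree at most $\alpha$, and let $P_t(v)$ be the set of out-edges of $v$.

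Call a quantity \defn{small} if it is at most $2^{2^{2^{O(s)}}}$. A product of
constantly many small quantities is small, and so is a small quantity raised to
a power $2^{2^{O(s)}}$. Suppose that, in Theorem~\ref{thm:claims}, the capacity
and the number of insertions and deletions per step are small. Then so are the
number of claims per vertex and the number of claims that change per step.

Each step runs the following four stages in order. The first three are separate
instances of the Recall Algorithm, with $q=2\alpha$. All choices are made by a
fixed order on the vertices.

\paragraph{Stage 1: provisional directions.}
Apply Theorem~\ref{thm:claims} to the graph, and direct each edge out of its
first claimant. We call the resulting directed edges \defn{arcs}. When a
direction changes, one arc disappears and a new one appears. Each vertex has a
small number of out-arcs, and a small number of arcs appear or disappear per
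step.

\paragraph{Conflicts.}
Stages 2 and 3 each specify some sets of arcs, called \defn{conflicts}. We view
a conflict as a hyperedge whose members are the heads of its arcs. It lives no
longer than those arcs. In each stage we will check three conditions:
\begin{enumerate}
\item[(i)] each arc lies in a small number of conflicts;
\item[(ii)] a small number of conflicts appear or disappear per step;
\item[(iii)] each conflict present at time $t$ contains an arc whose edge is
owned by its head at time $t$.
\end{enumerate}
Let every head as in (iii) own the conflict at time $t$. By (i), this defines
snapshots of small capacity, so Theorem~\ref{thm:claims} applies to the
conflicts. An arc is \defn{accepted} in the stage if its head currently claims
a conflict containing it. It follows that every conflict contains an accepted
arc, that each vertex is incident to a small number of accepted arcs, and that
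a small number of arcs change status per step.

\paragraph{Stage 2: conflicts at a vertex.}
The conflicts are the sets of $\alpha+1$ arcs with a common tail. Conditions
(i) and (ii) follow from Stage 1. Condition (iii) holds because the tail owns
at most $\alpha$ edges. Since every conflict contains an accepted arc, each
vertex has at most $\alpha$ out-arcs that are not accepted in this stage. Call
these its \defn{remaining} arcs.

\paragraph{Stage 3: conflicts across an edge.}
Consider each arc accepted in Stage 2 whose endpoints both have exactly
$\alpha$ remaining arcs. Make a conflict out of those $2\alpha$ remaining arcs.
Conditions (i) and (ii) hold because the arcs accepted in Stage 2 form a graph
of small degree, and a small number of arcs appear, disappear, or change status
per step. For (iii), if the two endpoints owned all $2\alpha$ of these edges,
then neither could own the edge joining them.

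Let $H$ be the undirected graph of edges whose arcs are accepted in Stage 2 or
Stage 3. It has small maximum degree and a small number of changes per step.
Call all other arcs \defn{fixed}. Each vertex has at most $\alpha$ fixed
out-arcs, and we call it \defn{full} if it has exactly $\alpha$.
\begin{itemize}
\item \textbf{The Separation Property:} No edge of $H$ joins two full vertices.
\end{itemize}
If the edge was accepted in Stage 3, it is a remaining arc of its tail, so its
tail is not full. If it was accepted in Stage 2 and both endpoints were full,
then its conflict in Stage 3 would contain no accepted arc.

\paragraph{Stage 4: averaging snapshots.}
Let $\eps=1/(4\alpha+2)$, and take $k$ from Lemma~\ref{lem:landmarks}(b). For
$0\le r<k$, let $y_r(v)$ be the last step in which $v$ was within distance $r$
of an endpoint of an edge entering $H$. Distances are measured in $H$ at the
end of that step. For a vertex $v$ incident to an edge of $H$, these times form
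a sample $Y(v)$ with $y_0(v)\le\cdots\le y_{k-1}(v)$. Give each edge $e$ of $H$
at $v$ the weight
\[
 w_v(e)=\Pr_{x\sim\mu_{Y(v)}}\bigl[e\in P_x(v)\bigr].
\]
Since $|P_x(v)|\le\alpha$, the weights at $v$ sum to at most $\alpha$.

\begin{lemma}\label{lem:weights}
Every edge $e=uv$ of $H$ satisfies $w_u(e)+w_v(e)>1-\eps$.
\end{lemma}

\begin{proof}
Let $t$ be the current time, and let $b$ be the step in which $e$ last entered
$H$. Both samples lie in $[b,t]$. So they have width at most $N$, and $e$ is
present at all their landmarks. Since $e$ was in $H$ at time $y_r(u)$, we have
$y_r(u)\le y_{r+1}(v)$ for $r<k-1$. The same holds with $u$ and $v$ exchanged,
so $\dist(Y(u),Y(v))\le1$. At each landmark, $u$ or $v$ owns $e$. Hence
\[
 w_u(e)+w_v(e)\ge\sum_x\min\{\mu_{Y(u)}(x),\mu_{Y(v)}(x)\}>1-\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta(v)=1/2$ if $v$ is full, and
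$\theta(v)=1/2-\eps=\alpha/(2\alpha+1)$ otherwise. By the Separation Property,
$\theta(u)+\theta(v)\le1-\eps$ for every edge $e=uv$ of $H$. By
Lemma~\ref{lem:weights}, the weight of $e$ exceeds the threshold at one of its
endpoints. Direct $e$ out of the first such endpoint. Fixed arcs keep their
provisional directions.

A vertex $v$ has fewer than $\alpha/\theta(v)$ out-edges in $H$. A full vertex
thus has out-degree at most $\alpha+(2\alpha-1)$, and any other vertex has
out-degree at most $(\alpha-1)+2\alpha$. Both bounds equal $3\alpha-1$.

An edge can flip only if its arc or its status changes, or if it lies in $H$
and the sample or threshold of an endpoint changes. A small number of arcs,
statuses, and thresholds change per step. Samples change only within distance
$k=2^{O(s)}$ of the edges entering $H$. Since $H$ has small degree, the number
of such vertices and of their edges in $H$ is small. The number of flips is
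therefore small, and $s=\log^* n+O(1)$.
\end{proof}

\section{Running Time and Amortized Flips}\label{sec:time}

In an incremental forest, the snapshots need not be stored explicitly.

\begin{theorem}\label{thm:time}
For some $F(n)=2^{2^{2^{O(\log^* n)}}}$, an incremental forest can be maintained
deterministically with out-degree at most $2$, using at most $F(n)$ flips and
$O(F(n)\log n)$ time in every insertion, after $O(n)$ initialization.
\end{theorem}

\begin{proof}
Use Theorem~\ref{thm:main} with $\alpha=1$. There are fewer than $n$ steps, so
we may take $N=n$ and omit the reinsertions. Maintain a union-find structure
with union by size and no path compression, recording the time of each link.
The snapshot at time $x$ directs each tree toward its representative at that
time.

To find $P_x(v)$, follow from $v$ the links made by time $x$. This reaches the
representative $z$ in $O(\log n)$ time. If $z=v$, then $P_x(v)$ is empty.
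Otherwise it consists of the first edge on the path from $v$ to $z$. No edge
has been deleted, so this path is the same in the current forest. The dynamic
trees of Sleator and Tarjan \cite{ST83} support linking, rerooting, and parent
queries in worst-case time $O(\log n)$. We keep a copy of the forest in that
structure, reroot it at $z$, and ask for the parent of $v$.

Stages 2 and 3 need the present conflicts that $v$ owned at time $x$. These are
the present conflicts, created by time $x$, that contain an arc with head $v$
whose edge lies in $P_x(v)$. We find them by keeping a list of conflicts at each
arc.

Store all histories and sets in balanced search trees. Each step visits a small
number of vertices and edges, and makes a small number of snapshot queries and
search-tree operations. Landmarks and their distributions also take a small
number of $O(\log n)$-time operations, as noted in
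Appendix~\ref{sec:landmarks}. Choose $F(n)$ to bound these counts and the
number of flips.
\end{proof}

\begin{corollary}\label{cor:amortized}
An incremental forest can be maintained deterministically with out-degree at
most $3$, using $O(F(n))$ flips in every insertion and $O(n)$ flips in total.
\end{corollary}

\begin{proof}
Call a tree \defn{large} if it has at least $F(n)$ vertices. Give the edges
that join two large trees to the algorithm of Theorem~\ref{thm:time}. There are
at most $n/F(n)$ of them, so they cause at most $n$ flips. We orient the other
edges with out-degree at most $1$ in large trees and at most $2$ elsewhere.

If the tree created by an insertion is not large, direct the new edge out of
the smaller of the two trees, say of size $m$. Make room by first flipping a
shortest directed path from its tail to a vertex of out-degree at most $1$.
This path has length at most $\log m$. Charge $(\log m)/m$ to each vertex of
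the smaller tree. The size of a vertex's tree at least doubles with each
charge, so its charges sum to $O(1)$.

If two trees that are not large form a large one, orient the result toward any
root. If a tree that is not large joins a large one, orient it and the new edge
toward the large tree. Either operation costs $O(F(n))$ flips, and each edge
takes part in at most one such operation.
\end{proof}

\section{A Lower Bound for Incremental Forests}\label{sec:lower}

We use the following result on fully dynamic forests.

\begin{theorem}[Dhulipala and Gowda {\cite[Theorem 1]{DG26}}]\label{thm:DG}
For every fixed integer $b\ge1$ and all sufficiently large $m$, there is a
sequence of $T=\Theta_b(m)$ insertions and deletions on $m$ vertices, starting
from the empty graph, such that every intermediate graph is a forest and every
sequence of orientations with out-degree at most $b$ makes
$\Omega_b(T\,2^{\log^* m})$ flips.
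\end{theorem}

An incremental adversary can imitate a deletion by keeping many copies of the
forest and using each side of the edge in a different copy. This needs
exponentially many vertices, which changes $\log^*$ by only a constant.

\begin{theorem}\label{thm:lower}
Fix an integer $\Delta\ge1$. Suppose that, on every fixed sequence of
insertions forming a forest on $n$ vertices, with probability at least
$1-1/\log n$, an online algorithm maintains out-degree at most $\Delta$ and
flips at most $f$ edges in every insertion. Then
$f=\Omega_\Delta(2^{\log^* n})$.
\end{theorem}

\begin{proof}
Modify the algorithm so that, from the first insertion in which it would
violate a bound, it makes no flips and orients new edges arbitrarily. It now
always makes at most $f$ flips per insertion. Take the sequence of forests
$G_0,\ldots,G_T$ from Theorem~\ref{thm:DG}, with $b=3(\Delta+1)$ and with
$m=\Theta_\Delta(\log n)$ chosen so that $m\le\log n$ and $m2^T\le n$.

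We build a random incremental forest containing disjoint \defn{active copies}
of $G_t$. Initially there are $2^T$ copies of $G_0$. The invariant is that all
components of all active copies lie in distinct trees of the incremental
forest. To imitate an insertion, insert the edge in every active copy. To
imitate the deletion of $uv$, let $U$ be the component of $u$ after the
deletion, and pair up the active copies. In each pair, a fair coin chooses one
copy to supply $U$, and the other supplies all remaining components. Together
they form one new active copy. Both operations preserve the invariant, so no
cycle is created. The resulting insertion sequence is independent of the
algorithm's random choices.

For an edge $uv$ of $G_t$, let $x_t(u,v)$ be the expected fraction of active
copies in which it points from $u$ to $v$. Thus $x_t(u,v)+x_t(v,u)=1$, and
\[
 \sum_v x_t(u,v)\le\Delta+\frac{m}{\log n}\le\Delta+1
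\]
for every $u$. A deletion leaves these values unchanged on surviving edges,
because each copy of such an edge is retained with probability $1/2$. An
insertion into $c$ active copies causes at most $cf$ flips. Hence, in every
step, the changes $|x_t(u,v)-x_{t-1}(u,v)|$ sum to at most $f$ over the edges
present both before and after the step.

Choose one $\theta$ uniformly from $[1/3,2/3]$. For $u<v$, direct the edge $uv$
of $G_t$ out of $u$ exactly when $x_t(u,v)\ge\theta$. Every edge has value at
least $1/3$ at its tail, so the out-degree is at most $b$. The expected total
number of flips is at most $3fT$. Theorem~\ref{thm:DG} now gives
$f=\Omega_\Delta(2^{\log^* m})=\Omega_\Delta(2^{\log^* n})$.
\end{proof}

\section{Proof of Lemma~\ref{lem:landmarks}}\label{sec:landmarks}

The proof combines the recursion on interval lengths from \cite{BNS14} with
exponential weights as in \cite{MT07}.

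\begin{proof}[Proof of Lemma~\ref{lem:landmarks}]
Let $D_0=2$ and $D_i=2^{D_{i-1}}-1$. Since $D_i-1\ge2^{D_{i-1}-1}$, we have
$D_s\ge N$. For a sample $Y$, put $\dep_Y(x)=\min\{Y[\le x],Y[\ge x]\}$. By
induction on $i$, we give each sample $Y$ of size $k$ and width at most $D_i$ a
function $\score^i_Y$, from the integers to the nonnegative integers, such that
\begin{enumerate}
\item[(1)] $\score^i_Y\le\dep_Y$, and at most $3(2k)^i$ scores are positive;
\item[(2)] some score is at least $k/(2\cdot3^i)$;
\item[(3)] $|\score^i_Y(x)-\score^i_Z(x)|\le2^i\dist(Y,Z)$ for all $x$.
\end{enumerate}
For $i=0$ take $\score^0_Y=\dep_Y$. A median satisfies (2), and (1) and (3) are
immediate.

Let $i\ge1$. For $j\ge0$, let $M_Y(j)$ be the maximum of $Y[J]$ over intervals
$J$ of $2^j$ integers. This is nondecreasing in $j$ and equals $k$ at
$j=D_{i-1}$. So there is a sample $Y'$ of size $k$ in $[0,D_{i-1}]$ with
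$Y'[\le j]=M_Y(j)$. A \defn{$j$-cell} is an interval $[c\ell,(c+1)\ell-1]$,
where $c$ is an integer and $\ell=2^{\max\{j-1,0\}}$. Define
\[
 \score^i_Y(x)=\max_{j,J}\ \min\bigl\{\dep_Y(x),\ Y[J],\ \score^{i-1}_{Y'}(j)\bigr\},
\]
where $j\ge0$ and $J$ ranges over the $j$-cells having $x$ as an endpoint.

For each $j$, at most $k$ cells meet $Y$, and each has at most two endpoints.
This gives (1). For every interval $J$ we have $|Y[J]-Z[J]|\le2\dist(Y,Z)$, and
so $\dist(Y',Z')\le2\dist(Y,Z)$. Each of the three terms in the minimum
therefore differs by at most $2^i\dist(Y,Z)$ between $Y$ and $Z$. This gives
(3).

For (2), let $j$ maximize $\score^{i-1}_{Y'}$, with value $\gamma$. Then
$\dep_{Y'}(j)\ge\gamma$, so $M_Y(j)\ge\gamma$. If $j=0$, some point occurs at
least $\gamma$ times in $Y$, and its score is at least $\gamma$. If $j\ge1$,
then also $M_Y(j-1)\le k-\gamma$. An interval of $2^j$ integers meets at most
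three $j$-cells, so some $j$-cell $J$ has
\[
 \gamma/3\le Y[J]\le k-\gamma.
\]
At least $\gamma/2$ elements of $Y$ lie on one side of $J$. The endpoint of $J$
on that side has depth, and hence score, at least $\gamma/3$. This completes
the induction.

Let $L(Y)$ be the set of points where $\score^s_Y$ is positive. By (1), it has
the stated size and lies in $[\min Y,\max Y]$.

For (a), take a point of maximum score for one of the samples. Its score is at
least $g/(2\cdot3^s)>2^s$. By (3), its score is positive for all the others.

For (b), put $\eta=\eps/2^{s+1}$ and define
\[
 \omega_Y(x)=(1+\eta)^{\score^s_Y(x)}-1,\qquad
 S_Y=\sum_x\omega_Y(x),\qquad \mu_Y=\omega_Y/S_Y.
\]
Suppose $\dist(Y,Z)\le1$ and, by symmetry, $S_Y\ge S_Z$. By (3),
$\omega_Z(x)+1\ge(1-\eps/2)(\omega_Y(x)+1)$. Hence
$\min\{\omega_Y(x),\omega_Z(x)\}\ge(1-\eps/2)\omega_Y(x)-1$. Summing over
$L(Y)$ and dividing by $S_Y$ gives
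\[
 \sum_x\min\{\mu_Y(x),\mu_Z(x)\}
 \ge1-\frac\eps2-\frac{|L(Y)|}{S_Y}
 \ge1-\frac\eps2-\frac{3(2k)^s}{2^{\eps k/(4\cdot6^s)}-1},
\]
where the last step uses (1), (2), and $1+\eta\ge2^\eta$. Take $k=C\cdot8^s$,
with $C$ a sufficiently large integer depending only on $\eps$. The last
fraction is then less than $\eps/2$ for every $s$.
\end{proof}

The construction is explicit. The $p$-th smallest element of $Y'$ is the least
$j$ such that some $p$ consecutive elements of $Y$ fit in an interval of $2^j$
integers. The positive scores for $Y$ are obtained from those for $Y'$ by
examining only cells that meet $Y$. For $k=2^{O(s)}$ and fixed rational $\eps$,
computing $L(Y)$ and $\mu_Y$ thus takes $2^{O(s^2)}$ operations. Each is an
arithmetic operation or binary logarithm on times, or an arithmetic operation
on rationals of $2^{O(s)}$ bits.

\end{document}
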